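% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\nologo
\topmatter
\title A short proof of the decomposition theorem for finite Bruck loops\endtitle
\endtopmatter

\document

A {\it loop} is a set $X$ with a binary operation $\circ$ and an identity $1$, in which any two terms of an equation $x\circ y=z$ may be prescribed and then determine the third uniquely. In particular the {\it right translation} $R(x):y\mapsto y\circ x$ is a permutation of $X$. We write maps on the right. One calls $X$ a {\it Bol loop} when
$$
R(x)R(y)R(x)=R((x\circ y)\circ x)\tag{Bol}
$$
for all $x,y\in X$. By a basic result of Robinson \cite{Ro}, each element $x$ of a Bol loop generates a cyclic group, and
$$
R(x^n)=R(x)^n\tag{Pow}
$$
for every integer $n$. So inverses and orders make sense, and a {\it $2$-element} is an element whose order is a power of $2$. A {\it Bruck loop} is a Bol loop in which $(x\circ y)^{-1}=x^{-1}\circ y^{-1}$ for all $x,y$.

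Write $K$ for the set of right translations of $X$. The permutation group $G=\langle K\rangle$ is the {\it enveloping group} of $X$, and $H$ denotes the stabilizer of $1$ in $G$.

Normal subloops are kernels of homomorphisms. The loop $X$ is {\it solvable} if it has a series $1=X_0\trianglelefteq X_1\trianglelefteq\dots\trianglelefteq X_n=X$ whose factors are abelian groups. If $Y$ is a finite Bruck loop or a finite group, then $O(Y)$ and $O_2(Y)$ are its largest normal subloops of odd order and of $2$-power order, $O^{2'}(Y)$ is generated by its $2$-elements, and $O^2(Y)$ is generated by its elements of odd order.

Our purpose is to give a short proof of the following theorem.

\proclaim{Theorem 1}
Let $X$ be a finite Bruck loop, $G$ its enveloping group, $U$ the set of $2$-elements of $X$, and $V$ the set of elements of $X$ of odd order. Then

(1) $U$ and $V$ are normal subloops, and $X=U\times V$.

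(2) $U=O^{2'}(X)$ and $V=O^2(X)=O(X)$.

(3) $G=O^{2'}(G)\times O(G)$.

(4) If $X$ is solvable, then $O^{2'}(X)=O_2(X)$ and $O^{2'}(G)=O_2(G)$.
\endproclaim

This contains all five parts of Theorem 1 of Aschbacher, Kinyon, and Phillips \cite{AKP}. They show that $X=O^{2'}(X)*O(X)$ and $G=O^{2'}(G)*O(G)$ are central products, in which the factors meet in a central subloop $Z$, respectively a central subgroup, of odd order. They also show that $X/Z$ is the direct product of the images of the factors, that $O^2(X)=O(X)$ and $O^{2'}(X)/Z$ consists of $2$-elements, and that in the solvable case $O^{2'}(X)=O_2(X)$, $X=O_2(X)\times O(X)$, and $G=O_2(G)\times O(G)$. Theorem 1 gives each of these statements, with both intersections trivial.

That the products are direct was first proved by Baumeister and Stein \cite{BS, Theorem 1(a),(b)}. They start from the theorem of \cite{AKP}, and then use Schur multipliers together with the description in \cite{BSS} and \cite{S} of the enveloping groups of Bruck loops of $2$-power exponent. That description depends on the classification of the finite simple groups. We neither use nor reprove it, and the same goes for the results of \cite{AKP} on minimal nonsolvable loops and on $A_r$-loops.

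Like \cite{AKP}, we begin with a commutation rule, valid also in infinite loops. It is their Theorem 2, and we include a proof.

\proclaim{Theorem 2}
If $u$ is a $2$-element and $v$ an element of odd order in a Bruck loop, then $u\circ v=v\circ u$ and $R(u\circ v)=R(u)R(v)=R(v)R(u)$.
\endproclaim

Thus $G$ is the product of the commuting subgroups $A=\langle R(U)\rangle$ and $B=\langle R(V)\rangle$. At this point the proof in \cite{AKP} uses the $Z^*$-Theorem and the Feit--Thompson Theorem to show that $|B|$ is odd. It returns from $G$ to $X$ through the theory of loop folders in \cite{A}, and it treats the solvable case by a minimal counterexample.

We show instead that $U$ and $V$ are the orbits of the point $1$ under $A$ and $B$. For $U$ the reason is that a central extension of a $2$-group is nilpotent. For $V$ the reason is that a permutation of odd order is even. Once the orbits are known, a one-line computation gives $X=U\times V$, and no central intersection remains to be studied. These three steps, 3.2--3.4, are what is new here.

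Apart from (Pow) and elementary facts, we quote two theorems. In both, $L$ is a finite group, $t\in L$ satisfies $t^2=1$, and $[L,t]=\langle tt^g:g\in L\rangle$.

\proclaim{Baer--Suzuki Theorem} If $tt^g$ is a $2$-element for all $g\in L$, then $t\in O_2(L)$.
\endproclaim

\proclaim{Glauberman's $Z^*$-Theorem} If $tt^g$ has odd order for all $g\in L$, then $[L,t]$ has odd order.
\endproclaim

The first is elementary; see \cite{FGT, 39.6} or the short note \cite{AL}. The second is proved in \cite{G1}. Both are also used in \cite{AKP}. Here, however, the $Z^*$-Theorem enters only after $X$ and $G$ have been decomposed, to show that $|B|$ is odd. No assertion of Theorem 1 about the loop $X$ depends on it. Section 5, which is not part of the proof, shows that this one appeal cannot be avoided: the assertion about $G$, even in the weaker form of \cite{AKP}, quickly implies the $Z^*$-Theorem.
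\smallpagebreak

\subheading{Section 1}
Inversion
\smallpagebreak

Throughout this section $X$ is a Bruck loop, possibly infinite. Let $\tau$ be the permutation $x\mapsto x^{-1}$ of $X$, and put $\Lambda=\tau K$. The facts we need about $\tau$ are known (cf. \cite{A, \S6} and \cite{BSS, \S2}), and can be checked directly.

\proclaim\nofrills{(1.1)\usualspace}
(1) If $k,l\in K$ then $\langle k\rangle\subseteq K$ and $lkl\in K$. Also $R(x)$ has the same order as $x$.

(2) Two members of $K$, or two members of $\Lambda$, which agree at some point of $X$ are equal.

(3) $\tau$ inverts each member of $K$, and $\Lambda$ is invariant under conjugation by $G$.

(4) $H$ centralizes $\tau$ and normalizes $K$.

(5) $\tau\tau^g=R(1g)^2$ for all $g\in G$.
\endproclaim
\demo{Proof} Part (1) comes from (Pow) and (Bol), and (2) from cancellation in $X$.

For $x,y\in X$ we have $y\tau R(x)\tau=(y^{-1}\circ x)^{-1}=y\circ x^{-1}$, so $\tau$ inverts $R(x)$. Hence $(\tau k)^l=\tau lkl\in\Lambda$ for $k,l\in K$, which gives (3).

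If $h\in H$, then $\tau^h$ and $\tau$ are members of $\Lambda$ fixing $1$, so they are equal by (2). Thus $h$ normalizes $\tau\Lambda=K$, proving (4). Finally each $g\in G$ has the form $hk$ with $k=R(1g)$ and $h\in H$, so $\tau\tau^g=\tau\tau^k=k^2$.
\enddemo
\smallpagebreak

\subheading{Section 2}
The proof of Theorem 2
\smallpagebreak

The argument is the induction of \cite{AKP, \S4}, carried out in $G$. Put $a=R(u)$, $b=R(v)$, and $c=R(u\circ v)$. We show that $ab=ba=c$ by induction on the order of $u$, the case $u=1$ being clear.

As $1ab=u\circ v$, 1.1.5 gives Glauberman's identity \cite{G2, Lemma 1}
$$
c^2=\tau\tau^{ab}=ba^2b.
$$
By induction $a^2=R(u^2)$ commutes with $b$, so $c^2=a^2b^2$. These commuting factors have coprime orders and $b$ has odd order, so $b\in\langle b^2\rangle\leq\langle c\rangle$. Therefore $cb^{-1}\in\langle c\rangle\subseteq K$. But $1cb^{-1}=u=1a$, so $cb^{-1}=a$ by 1.1.2. Thus $a$ and $b$ lie in $\langle c\rangle$ and $ab=ba=c$. Evaluating at $1$ gives $u\circ v=v\circ u$, and Theorem 2 is proved.
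\smallpagebreak

\subheading{Section 3}
Two orbits
\smallpagebreak

In this section and the next, $X$, $U$, and $V$ are as in Theorem 1. Put
$$
K_U=R(U),\quad K_V=R(V),\quad A=\langle K_U\rangle,\quad B=\langle K_V\rangle,
$$
and let $G^+$ be the permutation group $G\langle\tau\rangle$.

\proclaim\nofrills{(3.1)\usualspace}
(1) $K=K_UK_V$, and $(u,v)\mapsto u\circ v$ is a bijection from $U\times V$ to $X$.

(2) $[A,B]=1$, $G=AB$, and $A$ and $B$ are normal in $G^+$.

(3) $|V|$ is odd.
\endproclaim
\demo{Proof} An element $k$ of a finite group is in just one way a commuting product of a $2$-element and an element of odd order, and both factors are powers of $k$. If $k\in K$, the factors therefore lie in $K_U$ and $K_V$. With Theorem 2 this gives (1). It also gives (2), as $\tau$ inverts the generators of $A$ and $B$. Part (3) holds because $\tau$ pairs off the nonidentity elements of $V$.
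\enddemo

The use of the Baer--Suzuki Theorem at the start of the next proof follows \cite{AKP, 5.13}.

\proclaim\nofrills{(3.2)\usualspace} $U$ is the orbit $1A$.
\endproclaim
\demo{Proof} For $g\in G$, the element $\tau\tau^g$ lies in $K=K_UK_V$ by 1.1.5, so it is a $2$-element modulo $B$. By the Baer--Suzuki Theorem, $\tau B\in O_2(G^+/B)$.

Consider the normal subgroup $N=[A,\tau]$ of $A\langle\tau\rangle$. By the first paragraph $N/(N\cap B)$ is a $2$-group, and $N\cap B\leq Z(N)$ as $N\leq A$. So $N$ is nilpotent, and its $2$-elements form a subgroup $P$ which is normal in $A\langle\tau\rangle$.

For $a\in K_U$, the commutator $\tau\tau^a=a^2$ is a $2$-element of $N$, so it lies in $P$. Thus $\tau$ centralizes a generating set of $A/P$, and hence all of $A/P$. Consequently $R(1g)^2=\tau\tau^g\in P$ for every $g\in A$, so that $1g\in U$. Conversely $U=1K_U\subseteq 1A$.
\enddemo

The next proof is a transfer argument expressed through the sign of a permutation, a device familiar from Thompson's transfer lemma.

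\proclaim\nofrills{(3.3)\usualspace} $V$ is the orbit $1B$.
\endproclaim
\demo{Proof} As $B$ centralizes $A$, it permutes the orbits of $A$. By 3.2 and 3.1.1 these orbits are the sets $Ub$, $b\in K_V$, and they are distinct. So if $M$ is the stabilizer in $B$ of the set $U$, then $K_V$ is a right transversal to $M$ in $B$. It suffices to show that $M$ fixes $1$, for then $1B=1MK_V=V$.

Let $g\in M$ and $u=1g\in U$. Since $g$ commutes with $R(u)$, we have $1g^m=1R(u)^m=u^m$ for all $m\geq 0$. When $m$ is the order of $u$, the element $g^m$ fixes $1$ and centralizes $A$, so it fixes each point of $1A=U$. Hence $M$ induces a $2$-group on $U$. Moreover $g\in HR(u)$, where $H$ normalizes $K_V$ by 1.1.4 and $R(u)$ centralizes $K_V$. Hence $M$ normalizes $K_V$.

Suppose that the $2$-group induced on $U$ is nontrivial. Then $M$ has a subgroup $M_0$ of index $2$; pick $g\in M-M_0$. The right cosets of $M_0$ in $B$ are the sets $M_0g^ib$, indexed by the pairs $(i,b)\in\bold Z_2\times K_V$. Right multiplication by $g$ acts on these pairs as
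$$
(i,b)\mapsto (i+1,b^g).
$$
The permutation $(i,b)\mapsto(i+1,b)$ consists of $|V|$ transpositions, so it is odd by 3.1.3. The permutation $(i,b)\mapsto(i,b^g)$ is even, as it acts in the same way on the two copies of $K_V$. So $g$ induces an odd permutation of the cosets. This is impossible, because $B$ is generated by elements of odd order.
\enddemo

\proclaim\nofrills{(3.4)\usualspace} $U$ and $V$ are normal subloops of $X$, $X=U\times V$, and $G=A\times B$.
\endproclaim
\demo{Proof} By 3.2 and 3.3 the finite sets $U$ and $V$ are closed under $\circ$, so they are subloops. Let $u\in U$, $v\in V$, $a\in A$, and $b\in B$. Then $ua\in U$ and $vb\in V$. As $a$ commutes with $R(v)$ and $b$ commutes with $R(u)$, Theorem 2 gives
$$
(u\circ v)a=(ua)\circ v\quad\text{and}\quad (u\circ v)b=(v\circ u)b=(vb)\circ u=u\circ(vb).\tag{*}
$$
Hence for $u'\in U$ and $v'\in V$,
$$
(u\circ v)\circ(u'\circ v')=(u\circ v)R(u')R(v')=(u\circ u')\circ(v\circ v').
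$$
So the bijection of 3.1.1 is an isomorphism, and $U$ and $V$ are the kernels of the two projections. By (*), an element of $A\cap B$ changes neither coordinate, so $A\cap B=1$.
\enddemo
\smallpagebreak

\subheading{Section 4}
The proof of Theorem 1
\smallpagebreak

Part (1) of Theorem 1 is contained in 3.4, and what remains is to identify the factors. By 1.1.1 and 1.1.2 each group $\langle R(x)\rangle$ is semiregular on $X$. Therefore:
\smallpagebreak

\flushpar (!) If $Y\subseteq X$ and $YR(x)=Y$, then the order of $x$ divides $|Y|$.
\smallpagebreak

In particular each subloop of odd order lies in $V$, and each subloop of $2$-power order lies in $U$. As $V$ is a normal subloop of odd order, $V=O(X)$. As $U$ and $V$ are subloops, $U=O^{2'}(X)$ and $V=O^2(X)$. This is part (2).

\proclaim\nofrills{(4.1)\usualspace} $A=O^{2'}(G)$ and $B=O(G)$.
\endproclaim
\demo{Proof} For $g\in B$, the element $\tau\tau^g=R(1g)^2$ has odd order by 3.3. By the $Z^*$-Theorem, applied to $B\langle\tau\rangle$, these elements generate a group of odd order. Among them is $b^2$ for each $b\in K_V$, so that group is $B$. Now $A$ is normal of odd index and is generated by $2$-elements, so $A=O^{2'}(G)$. Also $O(G)=Q\times B$, where $Q=O(G)\cap A$.

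It remains to see that $Q=1$ (cf. \cite{BSS, \S3}). The orbit $Y=1Q$ has odd size and lies in $U$. For $u\in Y$, normality of $Q$ gives $YR(u)=uQ=Y$, so $u=1$ by (!). Thus $Q$ is a normal subgroup of the transitive group $G$ which fixes a point, and so $Q=1$.
\enddemo

The second paragraph of the next proof is the argument of \cite{AKP, 5.7.1}, with its appeal to folders replaced by 1.1.2.

\proclaim\nofrills{(4.2)\usualspace} If $X$ is solvable, then $U=O_2(X)$ and $A$ is a $2$-group.
\endproclaim
\demo{Proof} Take a series $(X_i)$ as in the definition of solvability. The natural map $U\cap X_i\to X_i/X_{i-1}$ has kernel $U\cap X_{i-1}$, and its image is an abelian group consisting of $2$-elements. So each ratio $|U\cap X_i|/|U\cap X_{i-1}|$ is a power of $2$. Hence so is $|U|$, and $U=O_2(X)$ by the remark following (!).

Put $L=A\langle\tau\rangle$. Let $\lambda\in\tau K_U$, and let $\mu$ be a conjugate of $\lambda$ in $L$. Then $\lambda^2=1$ by 1.1.3, and $\lambda\mu$ is an element of $A$ inverted by $\lambda$. Suppose some $g\in\langle\lambda\mu\rangle$ has odd prime order. As $|U|$ is a power of $2$, $g$ fixes some $u\in U$. Then
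$$
u\lambda^g=ug^{-2}\lambda=u\lambda,
$$
so $\lambda^g=\lambda$ by 1.1.2 and 1.1.3. Thus $\lambda$ both centralizes and inverts $g$, a contradiction. So $\lambda\mu$ is a $2$-element, and the Baer--Suzuki Theorem gives $\tau K_U\subseteq O_2(L)$. Since $\tau\in\tau K_U$, it follows that $A=\langle K_U\rangle\leq O_2(L)$.
\enddemo

Part (3) of Theorem 1 follows from 3.4 and 4.1, and part (4) then follows from 4.2. The proof of Theorem 1 is complete.
\smallpagebreak

\subheading{Section 5}
The role of the $Z^*$-Theorem
\smallpagebreak

Here we justify the claim made at the end of the introduction. The construction of the loop in the proof is due to Glauberman \cite{G2}.

\proclaim\nofrills{(5.1)\usualspace} The statement that $O^{2'}(G)$ centralizes $O(G)$, for the enveloping group $G$ of every finite Bruck loop, implies the $Z^*$-Theorem.
\endproclaim
\demo{Proof} Let $L$ and $t$ satisfy the hypothesis of the $Z^*$-Theorem. Let $W$ be the regular $\bold F_3L$-module, $E=WL$ the semidirect product, and $D=t^E$. As $|W|$ is odd, the product of any two members of $D$ has odd order.

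For $d,e,s\in D$, the equation $d^s=e$ says that $(ds)^2=de$. Equivalently, $ds$ is the unique square root $r$ of $de$ in $\langle de\rangle$. Further $dr\in D$, since $dr=d^q$ for the square root $q$ of $r$ in $\langle de\rangle$. So exactly one member of $D$ conjugates $d$ to $e$, and the same is then true of $tD$.

For $x\in D$ let $R(x)$ be the permutation of $D$ induced by the member of $tD$ which conjugates $t$ to $x$. Then $y\circ x=yR(x)$ makes $D$ a loop with identity $t$. For $k,l\in tD$, the element $t$ inverts $l$, so $lkl=t(tk)^l\in tD$, and (Bol) holds. The permutation $\sigma$ induced by $t$ fixes the identity and inverts each $R(x)$, so $(y\circ x)\sigma=(y\sigma)\circ x^{-1}$. Taking $y=t$ shows that $\sigma$ is inversion, and so $D$ is a Bruck loop. Its enveloping group is $G=M/C$, where $M=[E,t]\trianglelefteq E$ and $C=C_M(D)\leq Z(M)$.

Put $W_0=W\cap M$. Each conjugate of $t$ centralizes $W/W_0$, so $[W,M]\leq W_0$. Suppose $[L,t]$ contains an involution $j$. The image of $j$ in $G$ lies in $O^{2'}(G)$, and that of $W_0$ lies in $O(G)$. By hypothesis, then, $[W_0,j]\leq C\leq Z(M)$, and so $[W,j,j,j]=1$. But $(j-1)^3=4(j-1)$ does not annihilate $W$. Hence $[L,t]$ has odd order.
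\enddemo

\Refs
\widestnumber\key{AKP}

\ref\key{A}\by M. Aschbacher
\paper On Bol loops of exponent 2
\jour J. Algebra\vol 288\yr 2005\pages 99--136\endref

\ref\key{AKP}\by M. Aschbacher, M. K. Kinyon, and J. D. Phillips
\paper Finite Bruck loops
\jour Trans. Amer. Math. Soc.\vol 358\yr 2006\pages 3061--3075
\finalinfo Cited by the numbering of arXiv:math/0401193\endref

\ref\key{AL}\by J. Alperin and R. Lyons
\paper On conjugacy classes of $p$-elements
\jour J. Algebra\vol 19\yr 1971\pages 536--537\endref

\ref\key{BS}\by B. Baumeister and A. Stein
\paper The finite Bruck loops
\jour J. Algebra\vol 330\yr 2011\pages 206--220
\finalinfo arXiv:0908.2597\endref

\ref\key{BSS}\by B. Baumeister, A. Stein, and G. Stroth
\paper On Bruck loops of 2-power exponent
\jour J. Algebra\vol 327\yr 2011\pages 316--336
\finalinfo arXiv:0908.2596\endref

\ref\key{FGT}\by M. Aschbacher
\book Finite Group Theory
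\publ Cambridge Univ. Press\publaddr Cambridge\yr 1986\endref

\ref\key{G1}\by G. Glauberman
\paper Central elements in core-free groups
\jour J. Algebra\vol 4\yr 1966\pages 403--420\endref

\ref\key{G2}\by G. Glauberman
\paper On loops of odd order
\jour J. Algebra\vol 1\yr 1964\pages 374--396\endref

\ref\key{Ro}\by D. A. Robinson
\paper Bol loops
\jour Trans. Amer. Math. Soc.\vol 123\yr 1966\pages 341--354\endref

\ref\key{S}\by A. Stein
\paper On Bruck loops of 2-power exponent, II
\paperinfo preprint\yr 2009\endref
\endRefs

\enddocument
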